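# A Short Proof of the Regret Bounds for Repeated Multi-Unit Pay-As-Bid Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

**Problem definition:** A bidder who demands $M$ identical units takes part in $T$ pay-as-bid auctions against adversarial competing bids. Galgana and Golrezaei (2023) showed that this bidder can learn, in polynomial time, with regret linear in $M$. We give an elementary proof of their result.

**Methodology/results:** We run one ordinary learner per unit. When two neighboring learners are out of order at some price, we charge both a small artificial loss. No monotone bid vector pays both charges, while the two learners together pay more than one on average. A single potential function then bounds both the regret and the running time. The regret is $O(M\sqrt{T\log T})$ under full information and $O(MT^{2/3})$ under bandit feedback. The proof uses no projection, convex duality, linear program or outside regret theorem. We also prove the accompanying lower bounds $\Omega(M\sqrt T)$ and $\Omega(M^{2/3}T^{2/3})$.

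**Managerial implications:** Regret linear in demand can be achieved without an optimization solver. It is enough to keep one list of weights per unit and compare the lists of adjacent units.

## 1. Introduction

In a pay-as-bid (PAB) auction, identical units go to the highest bids and each winning bid is paid in full. The format is used for government debt and electricity, where the same participants bid many times and can learn from experience.

A bidder's utility is a sum of $M$ terms, one per unit. This suggests using $M$ separate learners, for a regret $M$ times that of one. The obstacle is that the bids must form a non-increasing vector, and separate learners need not respect that order.

Galgana and Golrezaei (2023) overcome the obstacle with online mirror descent (OMD) on the polytope of per-unit bid distributions ordered by stochastic dominance. They prove by induction that every point of this polytope comes from a bidding policy. In each round they compute an entropic projection onto the polytope and solve a linear feasibility problem to recover a policy. We show that the separate learners can enforce the order themselves, using their usual update.

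### 1.1. Technical Contributions

Table 1 compares the two arguments. Here $K$ is the number of allowed bid levels.

| | Galgana and Golrezaei (2023) | This paper |
|---|---|---|
| Regret, full information | $O(M\sqrt{T\log K})$ | $O(M\sqrt{T\log K})$ |
| Regret, bandit | $O(M\sqrt{KT\log K})$ | $O(M\sqrt{KT})$ |
| Enforcing the order | entropic projection | artificial losses |
| Drawing a bid vector | policy from a linear program | one uniform random number |
| Polynomial running time | convex and linear solvers | read off the regret potential |
| Memory | $O(MK^2)$ | $O(MK)$ |

*Table 1. Summary of the results and proofs.*

**Regret Upper Bounds (Section 3).** Theorem 1 gives the guarantees of the OMD theorem of Galgana and Golrezaei and of its full-information corollary, for a different algorithm. Their theorem states a bandit regret of $O(MT^{2/3})$ for continuous bids, while their abstract and proof carry an extra factor $\sqrt{\log T}$. We prove the form without the logarithm. The whole proof is in Appendix A.1.

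**Regret Lower Bounds (Section 4).** For completeness we prove both of their lower bounds. Theorem 1 does not depend on this section.

**A Stronger Benchmark (Section 5).** A small change in the estimator lets the benchmark be chosen after the adaptive adversary's bids are realized.

### 1.2. Other Related Works

**Learning in PAB Auctions.** The decomposition of utility across units, and the idea of ordering per-unit distributions by stochastic dominance, come from Galgana and Golrezaei (2023). Later work treats stochastic competitors (Potfer and Perchet 2025) and budgets with varying valuations (Golrezaei and Sahoo 2026). The latter uses exponential weights on paths, with full-information regret of order $M^{3/2}\sqrt T$ up to logarithms.

**Combinatorial Online Learning.** The rates in Theorem 1 are not new. The shortest derivation we know from existing results combines the classical quantile coupling with the general theorems of Koolen et al. (2010) and Audibert et al. (2014). The second of these also removes the logarithm. That derivation rests on Legendre duality and the Pythagorean inequality for Bregman projections, and it needs a convex solver for the projections. We keep the coupling and dispense with the rest. Our single-unit learners are Hedge (Freund and Schapire 1997) and INF (Audibert and Bubeck 2009), with the importance weighting of Auer et al. (2002). Lemma 1 is their standard one-step estimate.

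**Correcting One Constraint at a Time.** This idea goes back to Bregman (1967). In online learning it appears in the matrix balancing of Helmbold and Warmuth (2009) and the infeasible projections of Hazan et al. (2018). Closest to our argument is Garber and Kretzu (2022), who replace Euclidean projections by steps along separating hyperplanes and bound the number of steps over the whole horizon. Our contribution is to write each bid-ordering constraint as a pair of nonnegative losses. Learning steps and correction steps then become the same operation and share one estimate.

## 2. Preliminaries

**Notation.** Let $[M]=\{1,\dots,M\}$. For weights $q$ on a finite set of bids, $q(<y)$ is the total weight of bids below $y$, and $q(\le y)$ and $q(\ge y)$ are defined likewise. Running time counts operations on real numbers, including exponentials, logarithms and uniform draws.

**Auction format: Pay-as-bid.** The bidder has marginal values $1\ge v_1\ge\dots\ge v_M\ge0$. A bid vector $\mathbf b$ is *feasible* if $b_1\ge\dots\ge b_M\ge 0$ and $b_m\le v_m$ for all $m$.

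In round $t$, the competing bids determine thresholds $c^t_1\le\dots\le c^t_M$, and the bidder wins an $m$-th unit when $b_m\ge c_m^t$. The units won form an initial segment of $[M]$, whose length $x^t$ is the allocation. The utility is

$$
\mu^t(\mathbf b)=\sum_{m=1}^M w^t_m(b_m),\qquad w_m^t(b)=(v_m-b)\,\mathbf 1\{b\ge c_m^t\}.
$$

Breaking ties by bidder priority makes some of these inequalities strict, which changes nothing in our upper bounds. We work with the losses $\ell_m^t(b)=1-w_m^t(b)$, which lie in $[0,1]$ for $0\le b\le v_m$.

## 3. Learning to Bid in a Repeated Setting

### 3.1. Repeated Setting

There are $T\ge2$ rounds. The competing bids may depend on the past, but not on the bidder's randomness in the current round.

Under *full information*, the bidder observes the competing bids after each round. Under *bandit feedback*, the bidder observes only $x^t$. This still reveals $\ell_m^t(b_m^t)=1-(v_m-b_m^t)\mathbf 1\{m\le x^t\}$ for every $m$. Define

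$$
\mathrm{Regret}=\sup_{\mathbf a\text{ feasible}}\ \mathbb E\sum_{t=1}^T\big(\mu^t(\mathbf a)-\mu^t(\mathbf b^t)\big).
$$

Let $\mathcal B\subset[0,1]$ be a grid of $K\ge2$ bids that contains $0$. The discretized regret $\mathrm{Regret}_{\mathcal B}$ restricts $\mathbf a$ to $\mathcal B^M$. Write $\mathcal B_m=\{b\in\mathcal B:b\le v_m\}$.

### 3.2. Online Setting: One Learner per Unit

**Algorithm Ideas.** Unit $m$ keeps a score $L_m(b)$ for each $b\in\mathcal B_m$ and gives that bid the weight $q_m(b)=-f'(L_m(b))$. The function $f$ and three constants depend on the feedback:

| Feedback | $f(x)$ | $-f'(x)$ | $p$ | $D$ | $V$ |
|---|---|---|---|---|---|
| Full information | $e^{-x}$ | $e^{-x}$ | $1$ | $1+\ln K$ | $1$ |
| Bandit | $1/x$, for $x>0$ | $x^{-2}$ | $3/2$ | $2\sqrt K$ | $\sqrt K$ |

Set $\eta=\sqrt{D/(VT)}$ and $\varepsilon=1/(3MKT)$. The scores change through a single operation.

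> **Charging unit $m$ a vector $z\ge0$.** Add $z$ to $L_m$. Then lower all scores of unit $m$ by a common amount $\lambda\ge0$, so that its total weight lies in $[1-\varepsilon,1]$.

For a monotone vector $\mathbf a$ and a price $y$, the statements $a_m<y$ and $a_{m+1}\ge y$ cannot both hold. Accordingly, call a pair $(m,y)\in[M-1]\times\mathcal B$ *crossed* if

$$
q_m(<y)+q_{m+1}(\ge y)>1+\varepsilon .
$$

At a crossed pair we charge for both statements. This costs the learners more than it costs any feasible vector, and a no-regret learner can afford only a limited number of such charges. Once no pair is crossed, reading all $M$ distributions at the same quantile gives a monotone vector, except near the quantiles where a bid changes.

> **Algorithm 1.** Start each unit with equal scores and total weight $1$. In each round $t$:
>
> 1. **Repair.** While some pair $(m,y)$ is crossed, charge unit $m$ the vector $\frac\varepsilon4\mathbf 1\{b<y\}$ and charge unit $m+1$ the vector $\frac\varepsilon4\mathbf 1\{b\ge y\}$.
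> 2. **Bid.** Draw $U$ uniformly from $[0,1]$. For $b\in\mathcal B_m$, let $I_m(b)=\big(q_m(<b)+2\varepsilon,\ q_m(\le b)\big]$, which may be empty. The round is a *hit* if for every $m$ there is a bid $b_m^t$ with $U\in I_m(b_m^t)$. On a hit, submit these bids. Otherwise submit $\mathbf b^t=\mathbf 0$.
> 3. **Learn.** Charge each unit $m$ the vector $\eta\hat\ell_m^t$. Under full information, $\hat\ell^t_m=\ell_m^t$. Under bandit feedback,
> $$\hat\ell_m^t(b)=\frac{\ell_m^t(b)}{q_m(b)}\,\mathbf 1\{\text{hit and }b_m^t=b\}.$$

**Theorem 1 (Full Information and Bandit Feedback).** *Algorithm 1 submits only feasible bid vectors and achieves*

$$
\mathrm{Regret}_{\mathcal B}\le
\begin{cases}
2M\sqrt{T(1+\ln K)}+M&\text{under full information,}\\
2M\sqrt{2KT}+M&\text{under bandit feedback.}
\end{cases}
$$

*It stores $O(MK)$ numbers, and its worst-case running time is polynomial in $M$, $K$ and $T$. With an evenly spaced grid of suitable size, $\mathrm{Regret}=O(M\sqrt{T\log T})$ under full information and $\mathrm{Regret}=O(MT^{2/3})$ under bandit feedback.*

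The proof is in Appendix A.1.

## 4. Regret Lower Bounds

Both bounds below are stated by Galgana and Golrezaei (2023). They apply to every algorithm, whether or not it uses a grid.

**Theorem 2 (Regret Lower Bounds).** *The worst-case regret is $\Omega(M\sqrt T)$, even under full information. Under bandit feedback, it is also $\Omega(M^{2/3}T^{2/3})$ when $T\ge M^2$.*

The first bound is the coin-tossing argument for prediction with experts (Cesa-Bianchi and Lugosi 2006). For the second, we hide one good price in an equal-revenue distribution, following Kleinberg and Leighton (2003), and use the change of measure of Auer et al. (2002). We hide the same price in all the middle units, and arrange that testing several prices in one round is costly. The proof is in Appendix A.2.

## 5. Extension: The Realized Best Bid Vector

Against an adaptive adversary, the best vector in hindsight is random. Let $\overline{\mathrm{Regret}}$ and $\overline{\mathrm{Regret}}_{\mathcal B}$ be the stronger notions in which the supremum over $\mathbf a$ is taken inside the expectation. They are handled by implicit exploration (Kocák et al. 2014, Neu 2015).

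**Theorem 3 (Realized Benchmark).** *Under full information, Theorem 1 holds as stated for the stronger notions. Under bandit feedback, replace the denominator $q_m(b)$ in Step 3 by $q_m(b)+\gamma$, where $\gamma=\sqrt{\ln K/(KT)}$. Then the time and space bounds still hold, and $\overline{\mathrm{Regret}}_{\mathcal B}=O(M\sqrt{KT\log K})$. With a suitable grid, $\overline{\mathrm{Regret}}=O(MT^{2/3}(\log T)^{1/3})$.*

The proof is in Appendix A.3.

## 6. Concluding Remarks

Bid monotonicity can be enforced by the same update that learns from the auctions, and one potential accounts for both. The price of this simplicity is a running-time bound of high degree, since we use tiny fixed repair steps and count them crudely. We make no claim that Algorithm 1 is faster than a good convex solver. The factor $M^{1/3}$ between the bandit upper and lower bounds is not addressed here.

## Appendix

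### A.1. Proof of Theorem 1

**Part 1: The Potential.** Fix a feasible $\mathbf a\in\mathcal B^M$ and define

$$
\Psi=\sum_{m=1}^M\Big(L_m(a_m)+\sum_{b\in\mathcal B_m}f(L_m(b))\Big).
$$

Weights never exceed $1$, so scores are nonnegative and $\Psi\ge0$. Initially the scores of unit $m$ equal $\ln|\mathcal B_m|$ under full information and $\sqrt{|\mathcal B_m|}$ under bandit feedback. Hence initially $\Psi\le MD$.

**Lemma 1.** *Charging unit $m$ a vector $z\ge0$ increases $\Psi$ by at most*

$$
z(a_m)-\langle q_m,z\rangle+\sum_b q_m(b)^p z(b)^2,
$$

*where $q_m$ denotes the weights before the charge.*

*Proof.* For $u\ge0$ we have

$$
e^{-x-u}\le e^{-x}(1-u+u^2)\qquad\text{and}\qquad \frac1{x+u}\le\frac1x-\frac u{x^2}+\frac{u^2}{x^3}.
$$

Both say that $f(x+u)\le f(x)-qu+q^pu^2$ with $q=-f'(x)$. So adding $z$ increases $\Psi$ by at most the stated amount. While the scores are then lowered, the total weight stays at most $1$, so $d\Psi/d\lambda=-1+\sum_bq_m(b)\le0$. ∎

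**Lemma 2.** *Each repair decreases $\Psi$ by at least $\varepsilon^2/8$.*

*Proof.* Put $\theta=\varepsilon/4$ and add the bounds of Lemma 1 for the two charges. The first terms total at most $\theta$, because $a_m<y$ and $a_{m+1}\ge y$ cannot both hold. The inner products total more than $\theta(1+\varepsilon)$, because the pair is crossed. The quadratic terms total at most $2\theta^2$, because $q^p\le q$. The change in $\Psi$ is therefore at most $-\theta\varepsilon+2\theta^2=-\varepsilon^2/8$. ∎

Let $q_m^t$ be the weights used in Step 2 of round $t$. At any moment of the run, let $N$ be the number of repairs made so far. Since $\Psi\ge0$, the two lemmas give

$$
\frac{N\varepsilon^2}8\le MD+\sum_{t,m}\Big(\eta\,\hat\ell^t_m(a_m)-\eta\,\langle q_m^t,\hat\ell_m^t\rangle+\eta^2\sum_bq^t_m(b)^p\,\hat\ell_m^t(b)^2\Big),\tag{1}
$$

where $t$ ranges over the completed rounds. This inequality yields both the running time and the regret.

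**Part 2: Algorithm Correctness.**

**Lemma 3.** *If no pair is crossed, Step 2 submits a feasible vector, and the round is a hit with probability at least $1-1/T$.*

*Proof.* The zero vector is feasible. On a hit we have $b_m^t\le v_m$ by construction. If $b_m^t<b_{m+1}^t=y$, then

$$
q_m(<y)\ \ge\ U\ >\ q_{m+1}(<y)+2\varepsilon\ \ge\ 1+\varepsilon-q_{m+1}(\ge y),
$$

so $(m,y)$ is crossed, a contradiction. For each $m$, the intervals $I_m(b)$ are disjoint subsets of $[0,1]$ with total length at least $1-\varepsilon-2K\varepsilon\ge1-3K\varepsilon$. A union bound shows that the round fails to be a hit with probability at most $3MK\varepsilon=1/T$. ∎

**Part 3: Complexity Analysis.** A nonempty $I_m(b)$ requires $q_m(b)>2\varepsilon$, so every $\hat\ell_m^t(b)$ lies in $[0,1/\varepsilon]$. Taking $\mathbf a=\mathbf 0$ in (1) gives

$$
N\le8\varepsilon^{-2}\big(MD+MT(\eta/\varepsilon+\eta^2/\varepsilon^2)\big).
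$$

Thus every repair loop ends, and the total number of repairs is polynomial in $M$, $K$ and $T$. A search for a crossed pair takes $O(MK)$ operations using prefix sums.

It remains to find $\lambda$ in a charge. Under full information, divide the weights by their sum. Under bandit feedback, take $\lambda=0$ if the total weight is still at least $1-\varepsilon$. Otherwise, regard the total weight as a function of the new smallest score $s$. This function is decreasing and $2K$-Lipschitz for $s\ge1$. It is at least $1$ at $s=1$ and at most $1$ at $s=\sqrt K$. Bisection therefore finds a valid $s$ in $O(\log(K/\varepsilon))$ steps. The algorithm stores $O(MK)$ numbers throughout.

**Part 4: Regret Analysis.** Let $\mathbb E_t$ denote expectation over the draw of $U$ in round $t$, given the past and that round's competing bids. Fix $m$ and drop the indices $m,t$ from $q$, $\ell$ and $\hat\ell$.

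Let $\pi(b)$ be the conditional probability of a hit with $b_m^t=b$. Then $\pi(b)\le q(b)$, since $I_m(b)$ has length at most $q(b)$. Under either feedback,

$$
\mathbb E_t\,\hat\ell(a_m)\le\ell(a_m),\qquad
\mathbb E_t\langle q,\hat\ell\rangle\ge\langle\pi,\ell\rangle,\qquad
\mathbb E_t\sum_bq(b)^p\hat\ell(b)^2\le V.\tag{2}
$$

Under full information these are immediate from $\hat\ell=\ell\in[0,1]$. Under bandit feedback, the first two follow from $\mathbb E_t\hat\ell(b)=\pi(b)\ell(b)/q(b)$. For the third, the left side is at most $\sum_b\pi(b)q(b)^{-1/2}\le\sum_b\sqrt{q(b)}\le\sqrt K$.

Lemma 3 gives $\mathbb E_t\,\ell(b_m^t)\le\langle\pi,\ell\rangle+1/T$. Take expectations in (1) at the end of the run, use $N\ge0$, and divide by $\eta$:

$$
\mathbb E\sum_{t,m}\big(\ell_m^t(b_m^t)-\ell_m^t(a_m)\big)\le M\Big(\frac D\eta+\eta VT+1\Big)=2M\sqrt{DVT}+M .
$$

The left side is the regret against $\mathbf a$. Substituting $D$ and $V$ gives both bounds on $\mathrm{Regret}_{\mathcal B}$.

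**Part 5: Continuous Regret.** Take $\mathcal B=\{0,1/k,\dots,1\}$, and let $\lceil\cdot\rceil_{\mathcal B}$ and $\lfloor\cdot\rfloor_{\mathcal B}$ denote rounding up and down to this grid. For any feasible $\mathbf a$, set

$$
a'_m=\min\big(\lceil a_m\rceil_{\mathcal B},\lfloor v_m\rfloor_{\mathcal B}\big).
$$

The vector $\mathbf a'$ is feasible, so $w_m^t(a'_m)\ge0$. If $a'_m\ge a_m$, then $a'_m$ wins whenever $a_m$ does and pays at most $1/k$ more. If $a'_m<a_m$, then $w_m^t(a_m)\le v_m-a_m<1/k$. In both cases $w_m^t(a_m')\ge w_m^t(a_m)-1/k$. Hence

$$
\mathrm{Regret}\le\mathrm{Regret}_{\mathcal B}+MT/k.
$$

Choose $k=\lceil\sqrt T\rceil$ under full information and $k=\lceil T^{1/3}\rceil$ under bandit feedback. ∎

### A.2. Proof of Theorem 2

In both constructions the supply is $M$ and ties favor the bidder.

**Part 1: Full Information.** Let every $v_m=1$. In each round, toss a fair coin and set all thresholds to $0$ or all to $1/2$. Any bid earns at most $1/2$ per unit in expectation.

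Let $S$ count the rounds with threshold $0$. Always bidding $0$ earns $MS$, and always bidding $1/2$ earns $MT/2$. Averaged over the coin tosses, the regret is at least $M\,\mathbb E(S-T/2)^+=\Omega(M\sqrt T)$. Some fixed sequence of tosses attains this average.

**Part 2: Bandit Instances.** Let every $v_m=1/2$, and put $k=\lceil8(MT)^{1/3}\rceil$. Since $T\ge M^2$, we have $k\ge8M$. Set $\delta=1/(8k)$ and $y_i=i/(4k)$ for $0\le i\le k$. The middle units are $J=\{r+1,\dots,M-r\}$, where $r=\lfloor M/3\rfloor$.

For $y\in\{y_0,\dots,y_k\}$ and $j\in[k]$, define

$$
G^0_m(y)=\frac1{4-8y}+\frac{M+1-2m}{8M},\qquad G_m^j(y)=G^0_m(y)+\delta\,\mathbf 1\{m\in J,\ y=y_j\}.
$$

The function $G_m^0$ rises by at least $\delta$ between consecutive prices, and $G_m^0-G^0_{m+1}=1/(4M)$. So for each $j\in\{0,\dots,k\}$, the function $G_m^j$ is non-decreasing, takes values in $[1/8,3/4]$, and satisfies $G_m^j-G^j_{m+1}\ge1/(8M)$.

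In instance $j$, each round draws a fresh uniform $\xi\in[0,1]$. The threshold $c_m$ is the least $y_i$ with $G^j_m(y_i)\ge\xi$, or $1$ if there is none. These thresholds are non-decreasing in $m$.

Rounding bids down to the prices $y_i$ preserves the allocation and cannot lower the utility. We may therefore assume that the bidder uses only these prices. Then $\mathbb P_j(x\ge m)=G_m^j(b_m)$, and each allocation $x\in\{0,\dots,M\}$ has probability at least $1/(8M)$.

**Part 3: Testing Many Prices Is Costly.** Summation by parts shows that in instance $0$ the expected utility of $\mathbf b$ is

$$
\frac M8-\sum_{m=1}^{M-1}\frac{m(M-m)}{8M}(b_m-b_{m+1}).\tag{3}
$$

Say that $\mathbf b$ *tests* $y$ if $b_m=y$ for some $m\in J$. Whenever $m,m+1\in J$, the coefficient in (3) is at least $M/36$. A vector that tests $n$ prices therefore earns at least $M(n-1)/(144k)$ less than a constant vector.

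If the regret in instance $0$ is at least $MT/(144k)$, we are done. Otherwise the expected total number of tests in that instance is at most $2T$. Let $N_j$ count the rounds that test $y_j$. Then some $j\in[k]$ has $\mathbb E_0N_j\le2T/k\le T/4$.

**Part 4: Change of Measure.** In a round that does not test $y_j$, the allocation has the same law in instances $0$ and $j$. In a round that does, the units of $J$ bidding $y_j$ are consecutive. The two laws then differ at exactly two allocations, by $\delta$ at each.

Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence, such a round contributes at most $2\delta^2\cdot8M=M/(4k^2)$. By the chain rule, the laws of the whole history satisfy

$$
\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P_j)\le\frac{2T}k\cdot\frac M{4k^2}\le\frac1{1024}.
$$

Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, now gives $\mathbb E_jN_j\le\mathbb E_0N_j+T/4\le T/2$.

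In instance $j$, the expected utility is (3) plus $\delta(1/2-y_j)$ for each unit of $J$ that bids $y_j$. The constant vector $(y_j,\dots,y_j)$ is thus optimal. Every vector that does not test $y_j$ earns at least $\delta|J|/4\ge M/(96k)$ less. The regret is therefore at least $MT/(192k)=\Omega(M^{2/3}T^{2/3})$. ∎

### A.3. Proof of Theorem 3

Inequality (1) holds on every run, for all feasible $\mathbf a\in\mathcal B^M$ at once. Let $Z_m(b)=\sum_t(\hat\ell_m^t(b)-\ell_m^t(b))$. Repeat Part 4 of Appendix A.1, maximizing over $\mathbf a$ before taking expectations. The first inequality of (2) is no longer used, and the regret bound gains the term $\sum_m\mathbb E\max_bZ_m(b)$. This term is zero under full information.

Under bandit feedback, the new estimates are smaller than the old ones. The running-time bound and the third inequality of (2) therefore persist. The second inequality becomes

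$$
\mathbb E_t\langle q,\hat\ell\rangle=\sum_b\pi(b)\ell(b)\frac{q(b)}{q(b)+\gamma}\ge\langle\pi,\ell\rangle-\gamma K,
$$

which adds $M\gamma KT$ to the regret.

To bound $Z_m(b)$, put $u=\gamma\ell(b)/q(b)$. On a hit with $b_m^t=b$ we have $\gamma\hat\ell(b)\le u/(1+u)\le\ln(1+u)$, and otherwise $\hat\ell(b)=0$. Hence

$$
\mathbb E_te^{\gamma\hat\ell(b)}\le1+\pi(b)u\le e^{\gamma\ell(b)}.
$$

Iterating over the rounds gives $\mathbb Ee^{\gamma Z_m(b)}\le1$. By Jensen's inequality,

$$
\mathbb E\max_bZ_m(b)\le\frac1\gamma\ln\sum_b\mathbb Ee^{\gamma Z_m(b)}\le\frac{\ln K}\gamma.
$$

The total addition to the bound of Theorem 1 is at most $M(\gamma KT+\gamma^{-1}\ln K)=2M\sqrt{KT\ln K}$. The rounding in Part 5 of Appendix A.1 holds on every run, and taking $k=\lceil(T/\ln T)^{1/3}\rceil$ gives the continuous bandit bound. ∎
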